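# Cancellation of the Proton Decay Enhancement by Vector-like Matter in Supersymmetric SU(5) Grand Unified Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector-like multiplets below the GUT scale increase both the unified gauge coupling $\alpha_5$ and the renormalization factors of the dimension-six operators. At fixed $X$-boson mass, both effects shorten the proton lifetime. We show that they are cancelled when that mass is determined by gauge coupling unification. The factor $\alpha_5^2$ drops out exactly. For three generations, the SU(3) and SU(2) renormalization of the dominant operator also drops out, to all orders in perturbation theory. The rate then depends on the high-energy spectrum essentially through one ratio of Higgs-sector masses and a hypercharge factor. We bound this factor at leading-logarithmic order for arbitrary vector-like spectra. It enhances the rate by at most about two for $\alpha_5\le0.6$, where $\alpha_5^2$ alone would give more than two hundred.

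## 1 Introduction

In supersymmetric grand unified theories (SUSY GUTs) with suppressed dimension-five operators, the proton decays mainly to $e^+\pi^0$ through $X$-boson exchange. The rate is proportional to $\alpha_5^2A_R^2/M_X^4$, where $A_R$ is a renormalization factor. Many extensions of the minimal supersymmetric standard model (MSSM) contain additional complete SU(5) multiplets, such as the messengers of gauge mediation. These increase $\alpha_5$ and $A_R$.

Hisano, Kobayashi and Nagata [1] evaluated this effect at fixed $M_X$, with two-loop gauge couplings and one-loop renormalization factors. They found a large reduction of the lifetime. For example, three pairs of $\mathbf 5+\bar{\mathbf 5}$ at the TeV scale were excluded for $M_X=10^{16}$ GeV. The effect had been discussed earlier in Ref. [2] and, together with threshold corrections in product-group models, in Ref. [3]. Later work added two-loop anomalous dimensions [4] and one-loop GUT-scale matching [5, 6].

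However, $M_X$ is not independent of the extra matter. The low-energy gauge couplings determine $M_X^2M_\Sigma$, where $M_\Sigma$ is the adjoint Higgs mass [7], and complete multiplets raise the unification scale at two loops [8]. Shifman [9] showed that such effects can be expressed to all orders through wave-function factors (see also Ref. [10]). This shift is of the same logarithmic order as the enhancement of the rate, so the two must be treated together.

In this work we combine the all-order unification condition with an exact result for the renormalization of the dominant dimension-six operator. The wave-function factors in the two cancel. We obtain a formula for the lifetime ratio of Ref. [1] that holds for any number and masses of vector-like multiplets and for any renormalizable SU(5) Higgs sector. To our knowledge, this cancellation and the resulting bound have not been noticed before.

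Section 2 specifies the models and derives the unification condition. Section 3 treats the dimension-six operators, and Sec. 4 applies the results to vector-like matter. We conclude in Sec. 5. The matching at the GUT scale is worked out in the Appendix.

## 2 SUSY SU(5) GUTs and the unification condition

We consider three generations of $\bar{\mathbf 5}+\mathbf{10}$, a renormalizable Higgs sector that breaks SU(5) supersymmetrically to the standard model group, and arbitrary vector-like multiplets. We make three assumptions.

1. Dimension-five proton decay is suppressed.
2. The extra multiplets do not mix with the three generations. The Yukawa couplings of the first two generations, and their mixing with the third, are neglected.
3. There is a scale $\mu_S$, above the superpartners and not above the extra multiplets, at which the effective theory is the MSSM. Power corrections in the soft masses are neglected.

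We define

$$
v\equiv M_X/g_5,\qquad \mu_*\equiv M_X/\sqrt e . \tag{1}
$$

The parameters of the SU(5) theory are $\overline{\rm DR}$ parameters at $\mu_*$, with canonically normalized fields. We label the massive chiral multiplets by $k$, counting a conjugate pair once, and denote their tree-level masses by $m_k$. They include the heavy Higgs fields and the vector-like matter.

Below $\mu_*$ we do not rescale the fields. The superpotential is then not renormalized [11], and each light field $\phi$ acquires a factor $Z_\phi(\mu)$ in the Kähler potential. This factor includes all running and threshold corrections. We write $\gamma_\phi=-\frac12\,d\ln Z_\phi/d\ln\mu$.

We use two established results. First, the holomorphic gauge couplings $\hat g_a$ receive no perturbative corrections beyond one loop, either from running or from thresholds [9, 11]. In the MSSM regime,

$$
\frac{8\pi^2}{\hat g_a^2(\mu)}=\frac{8\pi^2}{\hat g_5^2(\mu_*)}+b_a\ln\frac{\mu_*}{\mu}-2T_a^X\ln\frac{\mu_*}{v}+\sum_kT_a(k)\ln\frac{\mu_*}{m_k}. \tag{2}
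$$

Here $b_a=(33/5,1,-3)$, $T_a$ is the Dynkin index, and $T^X_a=(5,3,2)$ is the index of the broken generators. The vector threshold in Eq. (2) is $v$, not $M_X$.

Second, the physical couplings are related to the holomorphic ones by [9, 12]

$$
\frac{8\pi^2}{\hat g_a^2}=\frac{8\pi^2}{g_a^2}+N_a\ln g_a^2+\sum_\phi T_a(\phi)\ln Z_\phi+\Delta_a,\qquad N_a=(0,2,3). \tag{3}
$$

The scheme-dependent term $\Delta_a$ is a power series in the MSSM couplings at $\mu$, starting at order $\alpha/4\pi$. We will not need its form.

Following Ref. [7], we contract these equations with $s_a=(5,-3,-2)$. The contraction $s\cdot T$ vanishes for a complete SU(5) multiplet. For the light fields,

$$
s\cdot T=-6,\ 3,\ 3,\ 0,\ 0,\ 0\qquad\text{for}\qquad Q,\ \bar U,\ \bar E,\ \bar D,\ L,\ H_{u,d}. \tag{4}
$$

Also $s\cdot b=36$ and $s\cdot T^X=12$.

The massive chiral fields, the light fields and the eaten Goldstone multiplets together form complete representations. Hence the weights $w_k\equiv-s\cdot T(k)/12$ satisfy $\sum_kw_k=1$. We define

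$$
\lambda\equiv\prod_k\Big(\frac{m_k}{v}\Big)^{w_k},\qquad
\rho_j\equiv\frac{Z_{\bar U_j}Z_{\bar E_j}}{Z_{Q_j}^2}, \tag{5}
$$

where $j$ labels the generations.

The contraction of Eq. (2) equals $12\ln(v^3\lambda/\mu^3)$. The contraction of Eq. (3) equals

$$
\sum_a s_a\Big(\frac{2\pi}{\alpha_a}+\Delta_a\Big)-12\ln(g_2g_3)+3\ln(\rho_1\rho_2\rho_3).
$$

Equating them at $\mu_S$, we obtain

$$
v^3\lambda=\Lambda^3(\rho_1\rho_2\rho_3)^{1/4}, \tag{6}
$$

$$
\Lambda^3\equiv\frac{\mu_S^3}{g_2g_3}\exp\Big[\frac\pi6\Big(\frac5{\alpha_1}-\frac3{\alpha_2}-\frac2{\alpha_3}\Big)+\frac{s\cdot\Delta}{12}\Big]_{\mu_S}. \tag{7}
$$

Equation (6) holds to all orders and does not contain $g_5$. The scale $\Lambda$ is fixed by the measured couplings and the superpartner masses, so it is the same with and without the extra matter.

The quantity $\lambda$ characterizes the Higgs sector. Every component of $\mathbf 5+\bar{\mathbf 5}$ has zero weight. Thus the colored Higgs mass, which is fixed by another combination of the gauge couplings, does not enter. The $Q$, $\bar U$ and $\bar E$ pairs in $\mathbf{10}+\overline{\mathbf{10}}$ have weights $1$, $-\frac12$ and $-\frac12$. Any complete multiplet with an SU(5)-invariant mass drops out of $\lambda$.

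For an adjoint Higgs field with $K=2\,{\rm Tr}\,\Sigma^\dagger\Sigma$ and $W=\frac f3{\rm Tr}\,\Sigma^3+\frac m2{\rm Tr}\,\Sigma^2$, the octet and the triplet each have weight $\frac12$. Therefore

$$
\lambda=g_5\frac{M_\Sigma}{M_X}=\frac{f}{2\sqrt2}, \tag{8}
$$

which is simply the superpotential coupling. For the $\mathbf{75}$ Higgs field, the spectrum in Ref. [6] gives $\lambda=(5/4)^{9/2}M_{\Sigma_{75}}/v$, in agreement with the one-loop condition given there.

## 3 Proton decay via the $X$-boson exchange

Integrating out the $X$ bosons adds $\sum_i\hat C^{(i)}\mathcal O^{(i)}+{\rm h.c.}$ to the Kähler potential, with

$$
\mathcal O^{(1)}=\bar U^\dagger\bar D^\dagger QL,\qquad \mathcal O^{(2)}=\bar E^\dagger\bar U^\dagger QQ . \tag{9}
$$

Gauge indices and vector superfields are implicit, and the fields belong to the light generations. We remove the flavor factors so that $|\hat C^{(i)}|=1/v^2$ at tree level. The coefficients for canonically normalized fields are $C^{(i)}=\hat C^{(i)}\prod_\phi Z_\phi^{-1/2}$.

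The decay rate is

$$
\Gamma(p\to e^+\pi^0)=\kappa_1|C^{(1)}(\mu_S)|^2+\kappa_2|C^{(2)}(\mu_S)|^2 . \tag{10}
$$

The factors $\kappa_i$ depend only on physics below $\mu_S$. Since $\kappa_2$ contains $(1+|V_{ud}|^2)^2$ [1], the second term gives about 80% of the rate.

We now define

$$
h^{(i)}\equiv v^2|C^{(i)}|\,\rho_1^{-1/2}. \tag{11}
$$

Explicitly,

$$
h^{(1)}=\frac{v^2|\hat C^{(1)}|}{Z_{\bar U}}\sqrt{\frac{Z_Q}{Z_{\bar D}Z_LZ_{\bar E}}},\qquad
h^{(2)}=\frac{v^2|\hat C^{(2)}|}{Z_{\bar U}Z_{\bar E}} . \tag{12}
$$

We will prove two statements about the evolution below the GUT scale. Both hold to all orders and include the threshold corrections from massive chiral multiplets.

* **(a)** Every correction to $\ln h^{(2)}$ contains a factor $g_1^2$.
* **(b)** In the absence of Yukawa couplings, every correction to $\ln h^{(1)}$ contains a factor $g_1^2$ or $g_2^2g_3^2$.

The tool is the standard fact that an operator removable by a field redefinition has no independent renormalization.

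To prove (a), we set $g_1=0$. Then $\bar E$ has no interaction other than the operator itself. To first order in $\hat C^{(2)}$ it is an external field, and $Z_{\bar E}$ is constant.

Each light-generation field carries its own U(1) charge, which is conserved in perturbation theory. The only operator of dimension at most six with the charges of $\mathcal O^{(2)}$ is $\mathcal O^{(2)}$ itself. Running and matching therefore multiply $\hat C^{(2)}$ by a number. No derivatives of $\bar E^\dagger$ can appear, so this number can be found by replacing $\bar E^\dagger$ with a constant $\bar e$. To first order,

$$
Z_{\bar U}\bar U^\dagger\bar U+\big(\hat C^{(2)}\bar e\,\bar U^\dagger QQ+{\rm h.c.}\big)=Z_{\bar U}\,\bar U'^\dagger\bar U', \tag{13}
$$

$$
\bar U'=\bar U+c\,QQ,\qquad c=\hat C^{(2)}\bar e/Z_{\bar U}. \tag{14}
$$

This change of variables is holomorphic. It is gauge covariant because $QQ$ and $\bar U$ both transform as $(\bar{\mathbf 3},\mathbf 1)$. It is triangular, so its Jacobian is one.

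To follow $c$ to lower scales, we add an infinitesimal superpotential $y\,\bar UQ'H_u$, where $Q'$ is another quark doublet. In the new variables it becomes

$$
y\,\bar U'Q'H_u-yc\,(QQ)Q'H_u . \tag{15}
$$

The Kähler potential now has no higher-dimensional term, and none is generated in the limit $y\to0$. Neither coefficient in Eq. (15) is renormalized by loops of light or heavy fields. Their ratio $c$ is therefore constant.

Undoing Eq. (14) at a lower scale shows that $\hat C^{(2)}/Z_{\bar U}$ is constant. The same steps apply to the bare Lagrangian. The counterterm of $\hat C^{(2)}$ thus equals that of $Z_{\bar U}$, and the result holds in the $\overline{\rm DR}$ scheme. By Eq. (12), this proves (a).

To prove (b), we consider two limits.

* For $g_1=g_2=0$, the field $L$ is external. The same argument, with $Q$ shifted by a multiple of $\bar U\bar D$, shows that $\hat C^{(1)}/Z_Q$ is constant. Flavor symmetry and charge conjugation make $Z_Q$, $Z_{\bar U}$ and $Z_{\bar D}$ evolve identically, while $Z_L$ and $Z_{\bar E}$ do not evolve.
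* For $g_1=g_3=0$, the fields $\bar U$ and $\bar D$ are external. Integrating over $\bar\theta$ turns the operator into a superpotential mass term $QL$ with a chiral source, so $\hat C^{(1)}$ is constant. Now $Z_Q$ and $Z_L$ evolve identically, and the other factors do not evolve.

In both limits $h^{(1)}$ is constant, which proves (b).

It remains to evaluate the hypercharge contribution. Let

$$
J_a\equiv\int_{\mu_S}^{\mu_*}\frac{\alpha_a(\mu)}{4\pi}\,d\ln\mu . \tag{16}
$$

The one-loop anomalous dimensions [13] give

$$
\begin{aligned}
\ln v^2|C^{(1)}|&=\tfrac{11}{15}J_1+3J_2+\tfrac83J_3,\\
\ln v^2|C^{(2)}|&=\tfrac{23}{15}J_1+3J_2+\tfrac83J_3 .
\end{aligned} \tag{17}
$$

At the same order $\ln Z_\phi=-4\sum_aC_a(\phi)J_a$, where $C_a$ is the quadratic Casimir invariant. Thus

$$
\tfrac12\ln\rho_1=-\tfrac53J_1+3J_2+\tfrac83J_3 . \tag{18}
$$

The SU(2) and SU(3) terms cancel in Eq. (11), as (a) and (b) require. At leading-logarithmic order we are left with

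$$
h^{(1)}=e^{12J_1/5},\qquad h^{(2)}=e^{16J_1/5}. \tag{19}
$$

The boundary value $h^{(i)}(\mu_*)=1$ has no one-loop gauge correction, as we show in the Appendix. Its corrections come from superpotential couplings at one loop, and from two loops onward.

We note a disagreement with the literature. For $g_1=0$, statement (a) means that

$$
\frac{d\ln C^{(2)}}{d\ln\mu}=2\gamma_Q-\gamma_{\bar U}. \tag{20}
$$

With the two-loop $\gamma_\phi$ quoted in Ref. [4], the coefficients of $g_2^4$, $g_2^2g_3^2$ and $g_3^4$ in Eq. (20) are $3b_2+\frac92$, $16$ and $\frac83b_3+\frac{64}9$, in units of $(16\pi^2)^{-2}$. The first agrees with Ref. [4], but that paper finds $20$ and $8b_3+\frac{64}3$ for the other two. A finite renormalization of the operator cannot change the mixed coefficient, so the value $20$ is incompatible with Eqs. (13)–(15). We do not use the two-loop operator results of Ref. [4].

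## 4 Proton decay with vector-like matter

We now eliminate $v$ between Eqs. (6) and (11). Using $\rho_2=\rho_1$, we obtain our main result:

$$
\boxed{\;|C^{(i)}(\mu_S)|=\frac{\lambda^{2/3}}{\Lambda^2}\,\eta\,h^{(i)},\qquad \eta\equiv\Big(\frac{\rho_1}{\rho_3}\Big)^{1/6}.\;} \tag{21}
$$

Two cancellations have occurred. The unified coupling is absent because the amplitude and the unification condition both involve $v$. The factor $\rho_1^{1/2}$ from the operator is cancelled by $(\rho_1\rho_2\rho_3)^{-1/6}$ from $v^{-2}$. This second cancellation is special to three generations. With $N_g$ generations, a factor $\rho_1^{(3-N_g)/6}$ would remain.

The factor $\eta$ equals one when the third-generation Yukawa couplings vanish. At one loop, the Yukawa terms in $16\pi^2\gamma_\phi$ are $y_t^2+y_b^2$, $2y_t^2$ and $2y_\tau^2$ for $Q_3$, $\bar U_3$ and $\bar E_3$. The top coupling therefore cancels:

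$$
\ln\eta=\frac23\int_{\mu_S}^{\mu_*}\frac{y_b^2-y_\tau^2}{16\pi^2}\,d\ln\mu . \tag{22}
$$

This is below 1% for $\tan\beta\lesssim10$.

Let $R$ be the ratio of the lifetimes with and without the extra matter, as in Ref. [1]. A subscript 0 refers to the theory without it, and $r_i$ is the fraction of the rate due to $\mathcal O^{(i)}$ in that theory. Equations (10) and (21) give the all-order relation

$$
\frac1R=\Big(\frac\lambda{\lambda_0}\Big)^{4/3}\Big(\frac\eta{\eta_0}\Big)^2\sum_{i=1,2}r_i\Big(\frac{h^{(i)}}{h_0^{(i)}}\Big)^2 . \tag{23}
$$

The low-energy factors $\Lambda$ and $\kappa_i$ enter only through $r_i$, so this relation holds for heavy superpartners as well.

From here on we set $\eta=\eta_0=1$ and work at leading-logarithmic order. For a fixed Higgs sector, $\lambda=\lambda_0$, we have

$$
\frac1R=r_1\,e^{\frac{24}5(J_1-J_{1,0})}+r_2\,e^{\frac{32}5(J_1-J_{1,0})}. \tag{24}
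$$

Suppose that $n_5$ pairs of $\mathbf 5+\bar{\mathbf 5}$ and $n_{10}$ pairs of $\mathbf{10}+\overline{\mathbf{10}}$ decouple near a scale $M$, and let $n=n_5+3n_{10}$. Then

$$
J_1=\frac5{66}\ln\frac{\alpha_1(M)}{\alpha_1(\mu_S)}+\frac{5}{2(33+5n)}\ln\frac{\alpha_5}{\alpha_1(M)} . \tag{25}
$$

The dominant term in the rate therefore scales as $\alpha_5^{16/(33+5n)}$ instead of $\alpha_5^2$.

A bound for arbitrary spectra follows from concavity. Let $x(t)=1/\alpha_1$, with $t=\ln(\mu/\mu_S)$ running from $0$ to $t_*=\ln(\mu_*/\mu_S)$. Its slope is $-b_1(t)/2\pi$. Each threshold adds chiral fields, so $b_1(t)$ never decreases and $x(t)$ is concave.

Consequently $x(t)$ lies below the MSSM line and above the chord joining $x_S=1/\alpha_1(\mu_S)$ to $x_5=1/\alpha_5$. Integrating $1/(4\pi x)$ gives

$$
J_{1,0}\le J_1\le J_{\max}\equiv\frac{t_*}{4\pi}\,\frac{\ln(x_S/x_5)}{x_S-x_5}. \tag{26}
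$$

Here $t_*$ is common to the two theories at this order. The upper bound on $J_1$ is attained when all the extra multiplets lie at $\mu_S$. Since $r_1+r_2=1$, Eq. (24) implies

$$
1\le\frac1R\le\exp\Big[\frac{32}5\,(J_{\max}-J_{1,0})\Big] \tag{27}
$$

for any number and masses of the extra multiplets.

For numerical values we take $\mu_S=1$ TeV and $\alpha_a^{-1}(\mu_S)\simeq(57.4,\,30.7,\,11.1)$. Without extra matter, $\alpha_{5,0}=0.0397$ [4], and $J_{a,0}=\ln[\alpha_{5,0}/\alpha_a(\mu_S)]/2b_a\simeq(0.062,\,0.099,\,0.137)$.

These values provide a check of Eq. (6). They give $\Lambda\simeq1.40\times10^{16}$ GeV and $\rho_1^{1/4}\simeq1.32$, so that

$$
(M_X^2M_\Sigma)^{1/3}=g_5^{2/3}\Lambda\,\rho_1^{1/4}\simeq1.47\times10^{16}\ {\rm GeV}.
$$

The two-loop numerical analysis of Ref. [6] finds $1.48\times10^{16}$ GeV.

We combine the latter value with Eq. (8) and with the normalization $\tau_0=1.16\times10^{35}(M_X/10^{16}\,{\rm GeV})^4$ yr of Ref. [1]. This gives

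$$
\tau_0\simeq3.5\times10^{35}\,\lambda^{-4/3}\ {\rm yr}, \tag{28}
$$

with the same hadronic uncertainty as in Ref. [1].

Table 1 follows by substitution in Eqs. (26)–(28). To allow generously for the rise of $M_X$, we use $t_*=35.4$, which corresponds to the reduced Planck scale.

| $\alpha_5$ | 0.1 | 0.2 | 0.6 |
|---|---|---|---|
| $(\alpha_5/\alpha_{5,0})^2$, part of the enhancement at fixed $M_X$ | 6.3 | 25 | 230 |
| Upper bound on $1/R$ at fixed $\lambda$ | 1.3 | 1.6 | 2.1 |
| Lower bound on $\tau\lambda^{4/3}$, in $10^{35}$ yr | 2.7 | 2.2 | 1.7 |
| Smallest $\lambda$ that reaches $2.4\times10^{34}$ yr | 6.1 | 5.4 | 4.3 |

*Table 1: Leading-logarithmic bounds for arbitrary vector-like spectra. The last row refers to the Super-Kamiokande limit [14]. The last column is the edge of the range considered in Ref. [1] and is only indicative, since higher orders grow with $n\alpha_5$.*

For an adjoint Higgs field, the Yukawa part of its anomalous dimension is $\frac{21}5\lambda^2/16\pi^2$. This lies between 0.5 and 1 for the values in the last row. With TeV-scale superpartners, vector-like matter therefore cannot bring the lifetime down to the present limit while the adjoint is weakly coupled.

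We can now compare with Ref. [1]. Holding $M_X$ fixed in Eq. (6) forces $\lambda\propto g_5^3\rho_1^{3/4}$. Equation (23) then reproduces the enhancement found there, which is correct for what is held fixed. It arises almost entirely from an implicit increase of the Higgs-sector coupling.

For example, take three pairs of $\mathbf 5+\bar{\mathbf 5}$ at 1 TeV, for which $\alpha_5\simeq0.09$. Reference [1] finds $R\lesssim0.11$, whereas Eq. (24) gives $R\simeq0.86$. Keeping $M_X=10^{16}$ GeV in this case would require $\lambda\gtrsim10$.

Equation (23) also covers other choices for the Higgs sector.

* If $M_\Sigma/M_X$ is held fixed, then $\lambda\propto g_5$, and $1/R$ acquires the extra factor $(\alpha_5/\alpha_{5,0})^{2/3}$. For $M_\Sigma\le M_X$ and $\alpha_5\le0.6$, this gives $\tau\gtrsim4\times10^{34}$ yr, still above the limit.
* If the components of $\mathbf{10}+\overline{\mathbf{10}}$ are degenerate at the low scale $M$ rather than at the GUT scale, then $m_k=MZ_k(M)$. Each pair multiplies $\lambda$ by $\rho_1(M)^{-1/2}$, which lengthens the lifetime.

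## 5 Conclusion

We have studied $X$-boson proton decay with vector-like matter in SUSY SU(5) GUTs, with the GUT scale fixed by gauge coupling unification. The larger unified coupling cancels exactly. For three generations, the SU(3) and SU(2) renormalization of the dominant operator cancels as well.

Equations (21) and (23), and statements (a) and (b), hold to all orders in perturbation theory under the assumptions of Sec. 2. We have evaluated the remaining hypercharge factor at leading-logarithmic order and the GUT-scale gauge matching at one loop. The numerical bounds have that accuracy.

A short lifetime remains possible in models with a large value of $\lambda$, for instance from split GUT multiplets. Complete vector-like multiplets alone do not produce it. For a given superpartner spectrum, a measurement of $p\to e^+\pi^0$ would thus determine $\lambda$ almost independently of the complete multiplets below the GUT scale.

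## Appendix: Matching at the GUT scale

In the supersymmetric Landau gauge and the $\overline{\rm DR}$ scheme, the one-loop effective Kähler potential for a chiral background $\varphi$ is [15]

$$
K^{(1)}=\frac{{\rm Tr}\,F(\mathcal M^2)}{16\pi^2}-\frac{{\rm Tr}\,F(W''^\dagger W'')}{32\pi^2},\qquad F(x)=x\Big(\ln\frac x{\mu^2}-2\Big). \tag{29}
$$

Here $\mathcal M^2_{AB}=g_5^2\,\varphi^\dagger\{T_A,T_B\}\varphi$, and $W''$ is the Hessian of the superpotential. The second term is of second order in the superpotential couplings. Extra multiplets with invariant masses contribute only a constant to it. We evaluate the first term.

Let $\phi$ be a background of quarks and leptons. The heavy vector superfields take their tree-level value $V_X=O(\phi^2)$. The tree-level action is stationary there, so it suffices to evaluate $K^{(1)}$ on this solution and subtract the loop of the low-energy theory.

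Separating the twelve broken generators from the unbroken ones, we write

$$
\mathcal M^2=\begin{pmatrix}M_X^2+A&B\\B^T&D\end{pmatrix},\qquad A,\,B,\,D=O(\phi^2). \tag{30}
$$

Second-order perturbation theory for the eigenvalues gives, through order $\phi^4$,

$$
\begin{aligned}
{\rm Tr}\,F(\mathcal M^2)={}&12F(M_X^2)+F'(M_X^2)\,{\rm Tr}\Big(A+\frac{BB^T}{M_X^2}\Big)\\
&+\frac{{\rm Tr}\,A^2}{2M_X^2}+{\rm Tr}\,F\Big(D-\frac{B^TB}{M_X^2}\Big).
\end{aligned} \tag{31}
$$

The matrix in the last term is the mass matrix of the light vector multiplets after the heavy ones are eliminated. This term is the low-energy loop, and it cancels in the matching. The second term vanishes at $\mu=\mu_*$, because $F'(M_X^2)=\ln(M_X^2/\mu^2)-1$.

Only ${\rm Tr}\,A^2$ remains. It is quartic in $\phi$, so it does not correct the factors $Z_\phi$.

The shift of the Higgs fields contributes to $A$ at order $\phi^2$ only through the expectation value of three broken generators. This vanishes, since three hypercharges $\pm\frac56$ cannot add up to zero. Hence $A$ consists of the bilinears $g_5^2\,\phi^\dagger\{T_A,T_B\}\phi$ with both generators broken.

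These bilinears have hypercharge $0$ or $\pm\frac53$. The neutral ones are diagonal in $Q,\bar U,\bar D,L,\bar E$, because these fields have distinct hypercharges. The charged ones are $\bar E^\dagger\bar U$ and its conjugate, which appear in ${\rm Tr}\,A^2$ only as a product with each other. Thus ${\rm Tr}\,A^2$ conserves baryon number and contains neither operator in Eq. (9).

It follows that $h^{(i)}(\mu_*)=1$ has no one-loop gauge correction, for any Higgs sector. This is consistent with the vertex and box corrections of Refs. [5, 6], which are proportional to $1-\ln(M_X^2/\mu^2)$. The absence of one-loop corrections to $g_5^2/M_X^2$ from extra multiplets was noted for non-supersymmetric SU(5) in Ref. [16].
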